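\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\iu{\mathrm{i}}
\newcommand\ee{\mathbf{e}}
\newcommand\diff[1]{\,\mathrm{d}#1}
\newcommand\Ind[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Existence and uniqueness of the Wiener--Hopf factorisation\\
of Lévy processes and random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every non-trivial Lévy process in $\RR^d$, killed or not, has a Wiener--Hopf
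factorisation relative to any closed convex cone, and this factorisation is unique.
One factor describes the cone points of the path. The other is a complete invariant
for the exit distributions from sets which are increasing for the cone.
\end{abstract}

\section{Introduction}

Let $X$ be a Lévy process in $\RR^d$ with lifetime $\zeta$, and let $\psi$ be its
(characteristic) exponent: $\EE[e^{\iu z\cdot X_t};t<\zeta]=e^{-t\psi(z)}$.
All Lévy processes start from $0$, and may be killed at an independent exponential
time, unless we say otherwise. When $d=1$, the Wiener--Hopf factorisation
\cite[Theorem~6.15]{Kyp} writes $\psi$ as the product of the exponents of an
increasing and a decreasing Lévy process. Döring, Savov, Trottner and Watson
\cite{DSTW} proved that there is only one such product, even without killing.
The factorisation comes from splitting the path at its maximum, and so appears to
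depend on the total order of $\RR$. We show that both existence and uniqueness
survive when the order is only partial.

Fix a closed convex cone $K\subset\RR^d$, and write $x\preceq y$ if $y-x\in K$.
Our general results in fact hold for every closed set $K$ with $0\in K$ and
$K+K\subset K$. A \emph{$K$-subordinator} is a Lévy process with values in $K$.
We call $t\in[0,\zeta)$ a \emph{cone time} of $X$, and $X_t$ a \emph{cone point}, if
\[
  X_s\preceq X_t\qquad\text{for all } s\le t .
\]
A Lévy process, or its exponent, is \emph{free} if almost surely it has no cone point
other than $0$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\psi\not\equiv0$. There exist the exponent $\kappa$ of a $K$-subordinator and a
free exponent $\phi$ such that
\begin{equation}\label{e:whf}
  \psi(z)=\kappa(z)\phi(z),\qquad z\in\RR^d .
\end{equation}
Suppose that also $\psi=\kappa'\phi'$, where $\kappa'$ is the exponent of a
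$K$-subordinator and $\phi'$ is the exponent of any Lévy process. Then
\[
  \kappa=\kappa'\kappa''\qquad\text{and}\qquad\phi'=\kappa''\phi
\]
for the exponent $\kappa''$ of some $K$-subordinator. If $\phi'$ is free, then
$\kappa''$ is a positive constant.
\end{theorem}

Thus \eqref{e:whf} is unique up to a constant, and $\kappa$ is the greatest divisor of
$\psi$ among exponents of $K$-subordinators. For $K=[0,\infty)$ the free processes
are exactly the non-increasing ones, and we recover the classical factorisation
together with the theorem of \cite{DSTW}.

Both factors can be read from the path. Suppose that $X$ is not killed, and let $R$ be
its set of cone times. Put $G_t=\sup(R\cap[0,t])$, and let $M_t$ be the last cone point
by time $t$: that is, $M_t=X_{G_t}$ if $G_t\in R$, and $M_t=X_{G_t-}$ otherwise. Let
\[
  A_t=\{X_s\preceq X_t+M_t\text{ for all }s\le t\}.
\]
This is the event that the last cone point still dominates its past when a copy of
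$(X_s)_{s\le t}$ is placed in front of the path. Finally, call $(s,u)$ a \emph{cone
interval} if, for $x=X_s$ or for $x=X_{s-}$ (with $X_{0-}=0$), we have $x\preceq X_v$ for all
$v\in[s,u)$. Let $F$ be the set of \emph{cone-free times}, those $t\ge0$ which lie in
no cone interval.

\begin{theorem}\label{t:path}
Let $X$ have no killing. For $q>0$ and $z\in\RR^d$, put
\begin{equation}\label{e:fristedt}
  \kappa(q,z)=\exp\biggl(\int_0^\infty
  \EE\bigl[e^{-t}-e^{-qt+\iu z\cdot X_t};A_t\bigr]\frac{\mathrm{d}t}{t}\biggr),
\end{equation}
and define $\phi(q,z)$ in the same way with the complement of $A_t$.
\begin{enumerate}
\item There are Lévy processes $(L,H)$ in $[0,\infty)\times K$ and $(J,Y)$ in
$[0,\infty)\times\RR^d$ such that, with expectations restricted to their lifetimes,
\[
  \EE e^{-qL_u+\iu z\cdot H_u}=e^{-u\kappa(q,z)},\qquad
  \EE e^{-qJ_u+\iu z\cdot Y_u}=e^{-u\phi(q,z)} .
\]
Both exponents extend continuously to $q=0$. For every $q\ge0$ with
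$q+\psi\not\equiv0$, the factors of $q+\psi$ in Theorem~\ref{t:main} are
$\kappa(q,\cdot)$ and $\phi(q,\cdot)$.
\item If $\ee$ is an independent exponential time of rate $q>0$, then $(G_\ee,M_\ee)$
and $(\ee-G_\ee,X_\ee-M_\ee)$ are independent, and for $p\ge0$,
\[
  \EE e^{-pG_\ee+\iu z\cdot M_\ee}=\frac{\kappa(q,0)}{\kappa(q+p,z)},\qquad
  \EE e^{-p(\ee-G_\ee)+\iu z\cdot(X_\ee-M_\ee)}=\frac{\phi(q,0)}{\phi(q+p,z)} .
\]
\item The closed range of $(L,H)$ has the law of the closure of $\{(t,X_t):t\in R\}$.
The closed range of $J$ has the law of $F$.
\end{enumerate}
\end{theorem}

For $K=[0,\infty)$ we have $A_t=\{X_t\ge0\}$, and \eqref{e:fristedt} is Fristedt's
formula. Rogozin's tests carry over with it: cone times accumulate at $0$, respectively
at $\infty$, exactly when $\int\PP(A_t)\,t^{-1}\diff t$ diverges there.

We call the processes with exponents $\kappa$ and $\phi$ the \emph{ladder process} and
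the \emph{cone-free process} of $X$. Following Vigon \cite{Vig}, we call a
$K$-subordinator and a free process \emph{friends} if the product of their exponents is
a non-zero exponent. As in \cite{DSTW}, uniqueness gives this analytic relation a
meaning in terms of paths.

\begin{corollary}\label{c:friends}
Up to linear time changes, two friends are the ladder process and the cone-free process
of the Lévy process given by the product of their exponents. A Lévy process with
exponent $\psi\not\equiv0$ has non-zero cone points with positive probability if and only if $\psi$ is the product of an
exponent and a non-constant exponent of a $K$-subordinator.
\end{corollary}

On the line, the descending ladder height process determines the overshoots of $X$ below
all levels. The cone-free process plays this role in general. Call a set $C$
\emph{increasing} if $C+K\subset C$. If $C$ is closed, let
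$\tau_C=\inf\{t\in[0,\zeta):X_t\notin C\}$, with $\inf\emptyset=\infty$. The
\emph{exit distribution} from $C$ is $\beta^X_C=\PP(X_{\tau_C}\in\cdot\,;\tau_C<\infty)$.

\begin{theorem}\label{t:exit}
Two Lévy processes with non-zero exponents have the same exit distribution from every
closed increasing set if and only if their free factors are proportional. In
particular, $X$ leaves every such set with the same distribution as its cone-free process.
\end{theorem}

The closest earlier work is in discrete time. For random walks, a factorisation relative
to a cone or semigroup was found by Greenwood and Shaked \cite{GS} and by Mogul'ski\u{\i}
and Pe\v{c}erski\u{\i} \cite{MP}. The latter authors gave a Spitzer formula in terms of cyclic
rearrangements, of which \eqref{e:fristedt} is the counterpart, and some sufficient
conditions for uniqueness in the presence of killing. Ignatiouk-Robert \cite{Ign} used
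the successive exits from translates of $K$ to study harmonic functions. These works rest
on the first exit from $K$ of the walk started at the apex, which in continuous time is
typically instantaneous.

For Lévy processes, the general results in the literature that we know of concern half-spaces, where
the order is still total; see Tamura and Tanaka \cite{TT}, and \cite{KMP} for stable
processes. For other cones, the Brownian case has been studied in depth. Cone points were
found by Burdzy \cite{Bur} and Shimura \cite{Shi}. In the plane, $H$ is the stable process
of Le Gall \cite{LG}, and $Y$ is the process of ancestor-free times of Duplantier, Miller
and Sheffield \cite{DMS}; see also Da Silva, Powell and Watson \cite{DPW}.

The one-dimensional proofs of uniqueness do not apply here. Liouville's theorem is
unavailable, since $\phi$ need not extend holomorphically. The argument of \cite{DSTW}
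uses that the two factors live on half-lines meeting at one point, whereas $Y$ may have
full support. We use exit distributions instead. For $d=1$, this gives a probabilistic
proof of uniqueness without killing, which was sought in \cite{DSTW}.

Two limitations should be kept in mind. If $X$ is itself free, then \eqref{e:whf} is
trivial. Also, $A_t$ depends on the whole path, so \eqref{e:fristedt} does not reduce the
factors to the marginals of $X$. Nevertheless, uniqueness can be enough to compute them,
as the next result illustrates.

\begin{corollary}\label{c:bm}
Let $X$ be a standard Brownian motion in $\RR^d$, $d\ge2$, and let
$K=\{x:x_d\ge\|x\|\cos\alpha\}$, where $\|\cdot\|$ is the Euclidean norm and $0<\cos\alpha<d^{-1/2}$.
Let $\nu$ be the uniform law on the unit vectors of $\partial K$. For $\lambda$ in the
interior of the dual cone, the ladder process has Laplace exponent proportional to
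\[
  \|\lambda\|^2\Big/\int(\lambda\cdot u)^p\,\nu(\mathrm{d}u),
\]
where $p$ is the unique solution in $(1,2)$ of $\int(u_d+\iu u_1)^p\,\nu(\mathrm{d}u)=0$.
\end{corollary}

For a planar wedge of angle $\theta=2\alpha$, in coordinates along its edges, this is
\[
  \frac{\lambda_1^2-2\lambda_1\lambda_2\cos\theta+\lambda_2^2}
       {\lambda_1^{\pi/\theta}+\lambda_2^{\pi/\theta}} .
\]
Le Gall \cite{LG} asked for the Lévy measure of this process, which was computed for
$\theta=2\pi/3$ in \cite{DPW}.

Finally, we obtain uniqueness for random walks without killing. We write
$\FF\mu(z)=\int e^{\iu z\cdot x}\mu(\mathrm{d}x)$.

\begin{theorem}\label{t:rw}
Let $\mu\ne\delta_0$ be the step distribution of a random walk in $\RR^d$. Let $\gamma$ and
$\beta$ be sub-probability measures carried by $K$ and $\RR^d\setminus K$ respectively,
such that
\begin{equation}\label{e:rw}
  1-\FF\mu=(1-\FF\gamma)(1-\FF\beta).
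\end{equation}
Then $\gamma$ is the (defective) law of the walk at its first positive cone time, and
$\beta$ is its law at the first exit from $K$.
\end{theorem}

\section{Proofs}

We first fix notation. Let $|\cdot|$ be any norm on $\RR^d$, and put
$C_r=\{x:\dist(x,C)\le r\}$. If $C$ is closed and increasing, so is $C_r$. The total mass
of a measure $\beta$ is $|\beta|$. Stopping times refer to the usual augmented filtration.
We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:zero} The zeros of a non-zero exponent lie in a proper closed subgroup of
$\RR^d$, and so form a null set. Hence a non-zero exponent may be cancelled from an
identity between continuous functions.
\item\label{f:limit} If exponents converge pointwise to a continuous function, the limit
is an exponent. The killing rates converge, and the processes without killing can be coupled
to converge locally uniformly in probability \cite[Theorem~15.17]{Kal}. The Lévy measures
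converge vaguely away from $0$ \cite[Theorem~8.7]{Sato}. The same holds for the exponents
$(q,z)\in[0,\infty)\times\RR^d\mapsto\kappa(q,z)$ of processes in $[0,\infty)\times\RR^d$.
\item\label{f:qlc} (Quasi-left-continuity.) If stopping times $T_n$ increase to $T$, then
almost surely on $\{T<\zeta\}$, either $T_n=T$ eventually or $X$ is continuous at $T$.
\end{enumerate}

Here is an outline of the argument. We start $X$ inside $K_\epsilon$ and stop it when it
leaves. By time reversal, its occupation measure is also the occupation measure of the
approximate cone times. These regenerate exactly at true cone times, and satisfy a
one-sided inequality at all other stopping times. This forces the normalised occupation
measure to converge as $\epsilon\to0$, and yields both factors. The construction expresses
$\phi$ through exit distributions alone. Uniqueness then follows once we show that
multiplying an exponent by that of a $K$-subordinator, when the product is again an exponent,
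does not change the exit distributions from increasing sets. To treat processes without
killing, we use that $(\kappa+a)(\phi+b)$ is an exponent whenever $\kappa$, $\phi$ and
$\kappa\phi$ are and $a,b\ge0$.

Until the end of Lemma~\ref{l:free}, $X$ has no killing, and $\psi\equiv0$ is allowed. Define
\[
  \rho_t(x)=\sup_{s\le t}\dist(x+X_t-X_s,K),\qquad V_t=\rho_t(0),
\]
so that $R=\{t:V_t=0\}$. The function $\rho_t$ is continuous and non-increasing for
$\preceq$. If $r\le t$ is a cone time, the supremum may be restricted to $s\in[r,t]$.
Let $S$ be a stopping time, and let primes refer to $X'=X_{S+\cdot}-X_S$. Then
\begin{equation}\label{e:regen}
  V_{S+t}=\max\{V'_t,\rho_S(X'_t)\}\ge V'_t,\qquad\text{with equality if }V_S=0 .
\end{equation}
For $t\le u$ we have $|V_u-V_t|\le\sup_{t\le s\le u}|X_u-X_s|$. So $V$ is
right-continuous, and continuous wherever $X$ is. For any non-negative adapted process
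$W$ with these two properties, \ref{f:qlc} gives
\begin{equation}\label{e:hit}
  \inf\{t\ge S:W_t\le\epsilon\}\uparrow\inf\{t\ge S:W_t=0\}
  \qquad\text{almost surely, as }\epsilon\downarrow0 .
\end{equation}

Write $Z_t=e^{-qt+\iu z\cdot X_t}$, with $Z_\infty=0$ for all $q\ge0$. Let
$\tau_\epsilon>0$ be the exit time from $K_\epsilon$. For $q>0$, put
\begin{equation}\label{e:g}
  g_\epsilon(q,z)=\EE\int_0^{\tau_\epsilon}Z_t\diff t
  =\EE\int_0^\infty Z_t\Ind{V_t\le\epsilon}\diff t .
\end{equation}
The two expressions agree because $(X_t-X_{(t-s)-})_{s\le t}$ has the law of
$(X_s)_{s\le t}$ and $K_\epsilon$ is closed. If $T$ is a stopping time with $V_T=0$ on
$\{T<\infty\}$, then \eqref{e:regen} and the strong Markov property give
\begin{equation}\label{e:renewal}
  g_\epsilon(q,z)\,(1-\EE Z_T)=\EE\int_0^TZ_t\Ind{V_t\le\epsilon}\diff t .
\end{equation}

We now define two families of compound Poisson exponents. For $\eta>0$, let
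\[
  S_\eta=\eta\wedge\inf\{t:|X_t|>\eta\},\qquad T_\eta=\inf\{t\ge S_\eta:V_t=0\}.
\]
With $c_\epsilon=1/g_\epsilon(1,0)$, put
\[
  \kappa_\eta(q,z)=\frac{1-\EE Z_{T_\eta}}{1-\EE e^{-T_\eta}},\qquad
  \phi_\epsilon(q,z)=c_\epsilon\bigl(1-\EE Z_{\tau_\epsilon}\bigr),\qquad q\ge0 .
\]
By the strong Markov property, $\phi_\epsilon=(q+\psi)c_\epsilon g_\epsilon$ for $q>0$.
Both families equal $1$ at $(1,0)$. Until we verify \eqref{e:fristedt}, the symbols
$\kappa(q,z)$ and $\phi(q,z)$ denote the limits in the next lemma.

\begin{lemma}\label{l:limit}
As $\eta,\epsilon\to0$, we have $\kappa_\eta\to\kappa$ and $\phi_\epsilon\to\phi$ pointwise on
$[0,\infty)\times\RR^d$, where $\kappa$ and $\phi$ are the exponents of Lévy processes in
$[0,\infty)\times K$ and $[0,\infty)\times\RR^d$. Moreover $q+\psi(z)=\kappa(q,z)\phi(q,z)$,
and $c_\epsilon g_\epsilon(q,z)\to1/\kappa(q,z)$ for $q>0$.
\end{lemma}

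\begin{proof}
Fix $q>0$ and $z$. The function $g_\epsilon(q,0)$ decreases in $q$, while
$qg_\epsilon(q,0)=1-\EE e^{-q\tau_\epsilon}$ increases. Hence
\begin{equation}\label{e:bound}
  c_\epsilon|g_\epsilon(q,z)|\le c_\epsilon g_\epsilon(q,0)\le\max(1,1/q).
\end{equation}
Fix $\eta$, write $S=S_\eta$ and $T=T_\eta$, and let
$T^\epsilon=\inf\{t\ge S:V_t\le\epsilon\}$. We apply the inequality in \eqref{e:regen}
at $T^\epsilon$ and the equality at $T$, and obtain
\[
  c_\epsilon\EE\int_S^Te^{-qt}\Ind{V_t\le\epsilon}\diff t
  \le\bigl(\EE e^{-qT^\epsilon}-\EE e^{-qT}\bigr)c_\epsilon g_\epsilon(q,0).
\]
This tends to $0$ with $\epsilon$, by \eqref{e:hit} and \eqref{e:bound}. So
\eqref{e:renewal} becomes
\begin{equation}\label{e:approx}
  c_\epsilon g_\epsilon(q,z)(1-\EE Z_T)
  =c_\epsilon\EE\int_0^SZ_t\Ind{V_t\le\epsilon}\diff t+o(1).
\end{equation}
At $(q,z)=(1,0)$, this says that
$c_\epsilon\EE\int_0^Se^{-t}\Ind{V_t\le\epsilon}\diff t\to1-\EE e^{-T}$.
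For $t<S$ we have $|Z_t-e^{-t}|\le e^{-t}\omega_\eta(q,z)$, where
\[
  \omega_\eta(q,z)=\sup\bigl\{|e^{(1-q)t+\iu z\cdot x}-1|:0\le t\le\eta,\ |x|\le\eta\bigr\}.
\]
Dividing \eqref{e:approx} by $1-\EE e^{-T}$, we arrive at the key estimate
\begin{equation}\label{e:key}
  \limsup_{\epsilon\to0}\,\bigl|c_\epsilon g_\epsilon(q,z)\kappa_\eta(q,z)-1\bigr|
  \le\omega_\eta(q,z).
\end{equation}

Note that $\omega_\eta\to0$ uniformly on bounded sets. If $w$ is any limit point of the
bounded family $c_\epsilon g_\epsilon(q,z)$, then \eqref{e:key} shows that $w\ne0$ and
$\kappa_\eta(q,z)\to1/w$. Therefore both families converge, to reciprocal limits, and
$|\kappa_\eta-\kappa|\le\omega_\eta|\kappa|$. On a bounded subset of
$(0,\infty)\times\RR^d$, choosing one $\eta$ with $\omega_\eta\le1/2$ shows that
$|\kappa|\le2|\kappa_\eta|$ is bounded, so the convergence is uniform there. Since the
$\kappa_\eta$ are continuous up to $q=0$, they converge locally uniformly on
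$[0,\infty)\times\RR^d$. As $X_{T_\eta}\in K$ and $K$ is closed, \ref{f:limit} gives the
assertion about $\kappa$.

For $q>0$, it follows that $\phi_\epsilon\to\phi:=(q+\psi)/\kappa$. It remains to treat
$q=0$. From the definition of $\phi_\epsilon$,
\begin{equation}\label{e:modulus}
  |\phi_\epsilon(q,z)-\phi_\epsilon(p,z)|\le\phi_\epsilon(q,0)-\phi_\epsilon(p,0),
  \qquad0\le p\le q .
\end{equation}
The same then holds for $\phi$ when $p>0$. Since $\phi(q,0)$ is monotone and non-negative,
$\phi(q,\cdot)$ converges uniformly as $q\downarrow0$, and $\phi$ extends continuously to $q=0$.
For $0<q\le1$, \eqref{e:renewal} gives
\[
  g_\epsilon(q,0)(1-\EE e^{-qT_\eta})\ge g_\epsilon(1,0)(1-\EE e^{-T_\eta}),
\]
which means that $\phi_\epsilon(q,0)\ge q/\kappa_\eta(q,0)$. Letting $\eta\to0$ and then
$q\to0$, we get $\phi_\epsilon(0,0)\ge\phi(0,0)$. Now \eqref{e:modulus} yields
\[
  \limsup_{\epsilon\to0}|\phi_\epsilon(0,z)-\phi(q,z)|\le\phi(q,0)-\phi(0,0),
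\]
and so $\phi_\epsilon(0,z)\to\phi(0,z)$. By \ref{f:limit}, $\phi$ is an exponent. The
factorisation extends to $q=0$ by continuity.
\end{proof}

\begin{lemma}\label{l:free}
Let $q\ge0$ be such that $q+\psi\not\equiv0$. Then $X$ is free if and only if
$\kappa(q,\cdot)$ is constant.
\end{lemma}

\begin{proof}
If $X$ is free, then $X_{T_\eta}=0$ on $\{T_\eta<\infty\}$, so each $\kappa_\eta(q,\cdot)$
is constant. For the converse, let $r>0$ and $T=\inf\{t:V_t=0,\ |X_t|\ge r\}$. The modulus
of the right-hand side of \eqref{e:renewal} is largest at $z=0$. Multiplying by
$c_\epsilon$ and letting $\epsilon\to0$, we find
\[
  \kappa(q,0)\,|1-\EE Z_T|\le|\kappa(q,z)|\,\bigl(1-\EE[e^{-qT};T<\infty]\bigr),
\]
first for $q>0$, and then for $q=0$ by continuity. If $\kappa(q,\cdot)$ is constant, it
is non-zero and cancels. Taking real parts gives
$\EE[e^{-qT}(1-\cos(z\cdot X_T));T<\infty]\le0$ for every $z$. But $|X_T|\ge r$ on
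$\{T<\infty\}$ by right-continuity, so $T=\infty$ almost surely.
\end{proof}

We turn to exit distributions, and allow killing again. For a closed set $C$, let
$P^X(x,\cdot)$ be the exit distribution from $C$ of $X$ started at $x$. Let
$U^X=\EE\int_0^\zeta\Ind{X_t\in\cdot}\diff t$. If $\psi(0)>0$, then $U^X$ is finite and
$\FF U^X=1/\psi$. The next lemma is a form of the classical balayage principle; we include
its short proof.

\begin{lemma}\label{l:balayage}
Let $\psi(0)>0$, and let $\chi$ be a finite signed measure such that $\chi*U^X$ vanishes
off the closed set $C$. Then $\chi P^X=0$.
\end{lemma}

\begin{proof}
Let $I_t=\int_0^{t\wedge\zeta}\Ind{X_s\notin C}\diff s$. For $f$ bounded and continuous, put
\[
  f_n(x)=\EE_x\int_0^\zeta ne^{-nI_t}f(X_t)\diff{I_t}.
\]
Since $C$ is closed and the paths are right-continuous, $\tau_C=\inf\{t:I_t>0\}$.
Hence $f_n\to P^Xf$ boundedly and pointwise. The Markov property and Fubini's theorem give
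\[
  \EE_x\int_0^\zeta nf_n(X_s)\diff{I_s}=\EE_x\int_0^\zeta n(1-e^{-nI_t})f(X_t)\diff{I_t}.
\]
In other words, $f_n(x)=n\int(f-f_n)(x+y)\Ind{x+y\notin C}\,U^X(\mathrm{d}y)$.
By assumption, then, $\int f_n\diff\chi=0$, and we let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:exit}
Let $X$, $H$ and $Y$ be any Lévy processes whose exponents satisfy
$\psi=\kappa\phi\not\equiv0$, and suppose that $H$ is a $K$-subordinator. Then
$\beta^X_C=\beta^Y_C$ for every closed increasing set $C$.
\end{lemma}

\begin{proof}
We may assume that $0\in C$, and that the three processes are independent. We omit the
subscript $C$ in the first three steps.
\begin{enumerate}
\item\label{i:one} \emph{If $\phi(0)>0$, then $|\beta^Y|\le|\beta^X|$.}
Let $\tau$ be the exit time of $X$. Let $\Gamma_t$ be the expected occupation measure of $X$
before $\tau\wedge t\wedge\zeta$, and let $\mu_t$ be the defective law of $X_{\tau\wedge t}$.
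Dynkin's formula gives $\psi\,\FF\Gamma_t=1-\FF\mu_t$. So the finite signed measure
$N=(\delta_0-\mu_t)*U^Y$ has Fourier transform $\kappa\,\FF\Gamma_t$. The signed measures
\[
  s^{-1}\bigl(\Gamma_t-\Gamma_t*\PP(H_s\in\cdot)\bigr)
\]
are carried by $C$, because $C$ is increasing. Their transforms
$s^{-1}(1-e^{-s\kappa})\FF\Gamma_t$ converge to $\FF N$ as $s\to0$, and are bounded by
$t|\kappa|$, which grows at most quadratically. They therefore converge to $N$ as tempered
distributions, and $N$ vanishes off $C$. By Lemma~\ref{l:balayage}, $\beta^Y=\mu_tP^Y$.
For continuous $f$ with compact support and $0\le f\le1$, this gives
\[
  \int f\diff{\beta^Y}\le|\beta^X|+\EE\bigl[P^Yf(X_t);t<\zeta\bigr].
\]
It suffices to show that the last term tends to $0$ as $t\to\infty$. Since $Y$ is killed,
its range is bounded, and $P^Yf$ vanishes at infinity. Also $\PP(|X_t|\le r,\,t<\zeta)\to0$
for each $r$. This is clear if $X$ is a pure drift. Otherwise $\re\psi>0$ almost everywhere
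by \ref{f:zero}, and $\EE[e^{-\|X_t\|^2/2};t<\zeta]$, a Gaussian average of $e^{-t\psi}$,
tends to $0$.

\item\label{i:two} \emph{In all cases, $|\beta^Y|\le|\beta^X|$.}
For $b>0$, the process $X_t+H_{bt}$ has exponent $\kappa\,(\phi+b)$. It can be outside $C$
only when $X_t$ is. By \ref{i:one}, $|\beta^X|$ is therefore at least the exit probability
of $Y$ killed at the additional rate $b$. Let $b\to0$.

\item\label{i:three} \emph{If $\psi(0)>0$, then $\beta^X=\beta^Y$.}
Now all three processes are killed. Let $\Gamma$ be the expected occupation measure of $Y$
before it leaves $C$, so that $\phi\,\FF\Gamma=1-\FF\beta^Y$. Comparing Fourier transforms,
\[
  (\delta_0-\beta^Y)*U^X=\Gamma*U^H,
\]
and this measure is carried by $C$. By Lemma~\ref{l:balayage}, $\beta^X=\beta^YP^X$.
In view of \ref{i:two}, $P^X(x,\cdot)$ has mass one for $\beta^Y$-almost every $x$. As $X$
is killed at a positive rate, this is only possible if $X$ started at $x$ leaves $C$
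immediately. So $P^X(x,\cdot)=\delta_x$ for such $x$, and $\beta^X=\beta^Y$.

\item \emph{The general case.}
Let $\sigma_r$ be the exit time of $X$ from $C_r$. It is non-decreasing and right-continuous
in $r\ge0$. Fix a continuity point $r>0$ of $r\mapsto\EE e^{-\sigma_r}$, so that
$\sigma_{r-}=\sigma_r$ almost surely.

For $a>0$, let $X^a_t=X_t+H_{at}+Y_{at}$, killed at the additional rate $a^2$. Its exponent
is $(\kappa+a)(\phi+a)$. By \ref{i:three}, its exit distribution from $C_r$ is that of $Y$
with additional killing, and so is at most $\beta^Y_{C_r}$. Using one exponential variable for
all $a$, we have almost surely that $X^a\to X$ as $a\to0$, uniformly on compact subsets of
$[0,\zeta)$.

Let $\sigma^a_r$ be the exit time of $X^a$ from $C_r$. On $\{\sigma_r<\infty\}$, for each
small $h>0$ we have $\sigma_{r-h}\le\sigma^a_r\le\sigma_{r+h}$ once $a$ is small enough.
By \ref{f:qlc} and right-continuity, it follows that $X^a_{\sigma^a_r}\to X_{\sigma_r}$
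almost surely on this event. Fatou's lemma gives $\beta^X_{C_r}\le\beta^Y_{C_r}$, and
\ref{i:two} turns this into an equality.

Finally, let $r\downarrow0$ along continuity points. The exit times of $X$ and $Y$ from
$C_r$ decrease to those from $C$, so both exit distributions converge weakly.\qedhere
\end{enumerate}
\end{proof}

The main theorems now follow quickly.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:exit}]
Given an exponent $\psi\not\equiv0$, apply Lemma~\ref{l:limit} to $\psi-\psi(0)$ and put
$q=\psi(0)$. This gives a factorisation $\psi=\kappa_\psi\phi_\psi$, in which $\kappa_\psi$
is the exponent of a $K$-subordinator and
\begin{equation}\label{e:phi}
  \phi_\psi=\lim_{\epsilon\to0}c_\epsilon\bigl(1-\FF\beta^X_{K_\epsilon}\bigr).
\end{equation}
Independent killing does not affect whether a process is free. So by Lemma~\ref{l:free},
$\psi$ is free if and only if $\kappa_\psi$ is constant.

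If two processes with non-zero exponents $\psi$ and $\psi'$ have the same exit distributions
from all the sets $K_\epsilon$, then $\phi_{\psi'}=c\phi_\psi$ for some $c>0$. Indeed,
evaluating \eqref{e:phi} at a point where neither limit vanishes shows that the ratio of
the normalising constants converges in $(0,\infty)$.

Now let $\psi=\kappa'\phi'$ be as in Theorem~\ref{t:main}. By Lemma~\ref{l:exit} and the
last remark, $\phi_{\phi'}=c\phi_\psi$. With $\kappa''=c\kappa_{\phi'}$, we obtain
$\phi'=\kappa''\phi_\psi$, and then $\kappa_\psi=\kappa'\kappa''$ by \ref{f:zero}. Moreover,
$\phi'$ is free if and only if $\kappa''$ is constant. For the particular choice
$(\kappa',\phi')=(\kappa_\psi,\phi_\psi)$ we must have $\kappa''=1$, so $\phi_\psi$ is free.
This proves Theorem~\ref{t:main}.

In Theorem~\ref{t:exit}, necessity is the remark above. Sufficiency follows from
Lemma~\ref{l:exit}, since a linear time change does not alter exit distributions.
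\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:path}]
For the limits $\kappa$ and $\phi$ of Lemma~\ref{l:limit}, part (i) has now been proved.
We prove (ii) and (iii) for these limits, and then verify \eqref{e:fristedt}.

Fix $\eta$, and let $0=T^{(0)},T^{(1)},T^{(2)},\dots$ be the iterates of the stopping time
$T_\eta$. By \eqref{e:regen}, each finite $T^{(k)}$ is a cone time, and
\begin{equation}\label{e:net}
  t-T^{(k)}\le\eta\quad\text{and}\quad|X_t-X_{T^{(k)}}|\le\eta
  \qquad\text{for all }t\in R\cap[T^{(k)},T^{(k+1)}).
\end{equation}

\emph{Splitting.} We adapt the argument of Greenwood and Pitman \cite{GP}. Let $T^*$ be the
last $T^{(k)}$ before $\ee$. For bounded measurable $f$ and $\Phi$, the strong Markov
property gives
\begin{multline*}
  \EE\bigl[f(T^*,X_{T^*})\,\Phi(X_{T^*+s}-X_{T^*},\,s\le\ee-T^*)\bigr]\\
  =\sum_{k\ge0}\EE\bigl[e^{-qT^{(k)}}f(T^{(k)},X_{T^{(k)}})\bigr]\;
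   \EE\bigl[\Phi(X_s,\,s\le\ee);\ee<T_\eta\bigr].
\end{multline*}
So $(T^*,X_{T^*})$ is independent of the increments between $T^*$ and $\ee$, and its
transform is $\kappa_\eta(q,0)/\kappa_\eta(q+p,z)$. Since $T^*$ is a cone time, $\rho_\ee$ is
a function of those increments. By \eqref{e:net}, $(T^*,X_{T^*})\to(G_\ee,M_\ee)$ as
$\eta\to0$. This gives the first formula in (ii), and shows that
\begin{equation}\label{e:indep}
  (G_\ee,M_\ee)\quad\text{is independent of}\quad(\ee-G_\ee,\,X_\ee-M_\ee,\,\rho_\ee).
\end{equation}
The second formula follows on dividing $q/(q+p+\psi(z))$ by the first.

\emph{Ranges.} The compound Poisson process with exponent $\kappa_\eta$ has range distributed as
$\{(T^{(k)},X_{T^{(k)}}):T^{(k)}<\infty\}$. By \eqref{e:net}, these sets converge to the
closure of $\{(t,X_t):t\in R\}$ in the Fell topology. On the other hand, take the coupling of
\ref{f:limit}, with all lifetimes built from one exponential variable. The ranges up to a
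fixed time $u$ then converge in probability, in the Hausdorff distance, to that of $(L,H)$.
Since $\kappa_\eta(1,0)=\kappa(1,0)=1$, the rest of each range meets $[0,r]\times\RR^d$ with
probability at most $e^{r-u}$. This proves the first claim of (iii).

The same argument applies to $\phi_\epsilon$. It remains to show that the set of finite
iterates $\tau^{(0)}=0,\tau^{(1)},\dots$ of $\tau_\epsilon$ converges to $F$.
Let $(s,u)$ be a cone interval with apex $x$. Choose $k$ with $\tau^{(k)}\le s<\tau^{(k+1)}$
if $x=X_s$, and with $\tau^{(k)}<s\le\tau^{(k+1)}$ otherwise. Then
$x\in X_{\tau^{(k)}}+K_\epsilon$, an increasing set, and so $\tau^{(k+1)}\ge u$. Hence all
finite iterates lie in $F$.

Conversely, let $0<h<t$, and suppose that $(t-h,t+h)$ contains no iterate, along a sequence
$\epsilon\to0$. Let $s_\epsilon$ be the last iterate before $t$. Along a subsequence,
$s_\epsilon\to s\le t-h$ and $X_{s_\epsilon}\to x\in\{X_s,X_{s-}\}$. Then $(s,t+h)$ is a
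cone interval with apex $x$, so $t\notin F$. This proves (iii).

\emph{The formula \eqref{e:fristedt}.} Fix $q>0$ and $z$, and put
$m=\EE e^{\iu z\cdot M_\ee}=\kappa(q,0)/\kappa(q,z)$. If $T$ is a stopping time with $V_T=0$
on $\{T<\infty\}$, then \eqref{e:regen} and the lack of memory of $\ee$ give
\begin{equation}\label{e:restart}
  \EE\bigl[e^{\iu z\cdot M_\ee};T\le\ee\bigr]=m\,\EE Z_T .
\end{equation}
We apply this twice. First take $T=D_t:=\inf(R\cap[t,\infty))$ and integrate over $t$. Since
$G_\ee=\int_0^\infty\Ind{D_t\le\ee}\diff t$, the left-hand side becomes
$\EE[G_\ee e^{\iu z\cdot M_\ee}]$. By (ii), $\kappa$ is smooth in $q>0$ and this expectation
equals $m\,\partial_q\kappa/\kappa$. Hence
\begin{equation}\label{e:logder}
  \frac{\partial_q\kappa(q,z)}{\kappa(q,z)}=\int_0^\infty\EE Z_{D_t}\diff t .
\end{equation}

Next, let $\rho\ge0$ be a fixed continuous function which is non-increasing for $\preceq$. Put
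\[
  T_\rho=\inf\{t:\max(V_t,\rho(X_t))=0\},\qquad \Lambda(\rho)=\EE Z_{T_\rho}.
\]
If $T_\rho\le\ee$, then $X_{T_\rho}\preceq M_\ee$, so $\rho(M_\ee)=0$. Conversely, if
$\rho(M_\ee)=0$, then $\max(V_t,\rho(X_t))$ takes arbitrarily small values on $[0,\ee]$, so
$T_\rho\le\ee$ almost surely by \eqref{e:hit}. Thus \eqref{e:restart} reads
$\EE[e^{\iu z\cdot M_\ee};\rho(M_\ee)=0]=m\Lambda(\rho)$. Now $A_t=\{\rho_t(M_t)=0\}$, and
using \eqref{e:indep} twice,
\[
  \EE\bigl[e^{\iu z\cdot X_\ee};A_\ee\bigr]
  =m\,\EE\bigl[e^{\iu z\cdot(X_\ee-M_\ee)}\Lambda(\rho_\ee)\bigr]
  =\EE\bigl[e^{\iu z\cdot X_\ee}\Lambda(\rho_\ee)\bigr].
\]
By \eqref{e:regen} and the Markov property at $t$, we have
$\EE[Z_t\Lambda(\rho_t)]=\EE Z_{D_t}$. Together with \eqref{e:logder}, this yields
\[
  \frac{\partial_q\kappa(q,z)}{\kappa(q,z)}=\int_0^\infty\EE[Z_t;A_t]\diff t .
\]

Let $\tilde\kappa$ be the right-hand side of \eqref{e:fristedt}. The integral there converges
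absolutely, since $\EE|1-e^{\iu z\cdot X_t}|^2=O(t)$ as $t\to0$. The function $\tilde\kappa$ has
the same logarithmic derivative in $q$ as $\kappa$, so $\kappa/\tilde\kappa$ depends only on $z$.
It equals $1$ at $z=0$, because $\kappa(1,0)=\tilde\kappa(1,0)=1$. As $q\to\infty$, we have
$\kappa(q,z)/\kappa(q,0)\to1$ by (ii), and $\tilde\kappa(q,z)/\tilde\kappa(q,0)\to1$ by
dominated convergence. Therefore $\kappa=\tilde\kappa$. The formula for $\phi$ follows from
$\kappa\phi=q+\psi$ and Frullani's integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:friends}]
The first statement follows from Theorems~\ref{t:main} and~\ref{t:path}. If $X$ is not free,
then $\kappa$ is non-constant by Lemma~\ref{l:free}. If $X$ is free and $\psi=\kappa'\phi'$,
then $\kappa'\kappa''$ is a positive constant. Since $\re\kappa'\ge\kappa'(0)$ and
$\re\kappa''\ge\kappa''(0)$, this forces $\kappa'$ to be constant.
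\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bm}]
We first check that $X$ is not free (compare \cite{Bur}). Let $e_1,\dots,e_d$ be the standard basis, and
use the norm with unit ball $(K-e_d)\cap(e_d-K)$, so that $K_\epsilon=K-\epsilon e_d$. Let
$\Gamma_\epsilon$ be the probability measure with Fourier transform
$c_\epsilon g_\epsilon(1,\cdot)$. The function $f(x)=(x_d^2-\|x\|^2\cos^2\alpha)e^{-x_d}$
vanishes on $\partial K$, and it is bounded on $K$ together with its derivatives. By Dynkin's formula,
\[
  \int\bigl(\tfrac12\Delta f-f\bigr)(x+\epsilon e_d)\,\Gamma_\epsilon(\mathrm{d}x)
  =-c_\epsilon f(\epsilon e_d)\le0 .
\]
If $X$ were free, Lemmas~\ref{l:limit} and~\ref{l:free} would give $\Gamma_\epsilon\to\delta_0$
weakly. The left-hand side would then tend to $1-d\cos^2\alpha>0$, a contradiction.

So $\kappa$ is not constant. Dilations, and orthogonal maps fixing $e_d$, preserve $K$ and
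change $\psi$ only by a constant factor. By uniqueness, $\phi$ is invariant under these orthogonal
maps and homogeneous of some degree $p$, and $\kappa$ is homogeneous of degree $2-p$. The last
coordinate of $H$ is a non-zero subordinator, so $0<2-p\le1$. Thus $Y$ is strictly
$p$-stable with $1\le p<2$.

The measure $\beta^X_{K_\epsilon}$ is carried by $\partial K_\epsilon$. By \eqref{e:phi} and
\ref{f:limit}, the Lévy measure of $Y$ is carried by $\partial K$, and so its spherical part
is a multiple of $\nu$. If $p=1$, strict stability requires the spherical part to have mean
zero \cite[Theorem~14.7]{Sato}. Then $Y$ would be a drift, and $\psi$ would vanish on a
hyperplane. Hence $1<p<2$, and for some $c>0$,
\[
  \phi(\iu\lambda)=-c\int(\lambda\cdot u)^p\,\nu(\mathrm{d}u)
\]
whenever $\re\lambda$ is interior to the dual cone. By analytic continuation,
$\kappa(\iu\lambda)\phi(\iu\lambda)=-\frac12\lambda\cdot\lambda$ for such $\lambda$, which
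gives the stated exponent. At $\lambda=e_d+\iu e_1$ we have $\lambda\cdot\lambda=0$, whereas
$\re\kappa(\iu\lambda)\ge\kappa(\iu e_d)>0$. So $\phi(\iu\lambda)=0$, which is the equation for $p$.

With $\vartheta=|\arg(u_d+\iu u_1)|\in[0,\pi/2)$, this equation reads
$\int\cos(p\vartheta)(\cos\vartheta)^{-p}\diff\nu=0$. For $\vartheta>0$ the integrand is
strictly decreasing in $p\in[1,2]$, because $-\log\cos\vartheta<\vartheta\tan\vartheta$.
The solution is therefore unique.
\end{proof}

We end with random walks.

\begin{proof}[Proof of Theorem~\ref{t:rw}]
The three terms in \eqref{e:rw} are compound Poisson exponents, and $1-\FF\gamma$ belongs to a
$K$-subordinator. The process with exponent $1-\FF\beta$ leaves $K$ at its first jump, so its
exit distribution is $\beta$. By Lemma~\ref{l:exit} with $C=K$, $\beta$ is the law of the walk
$(X_n)$ at its exit time $\tau$ from $K$.

Let $T$ be the first positive cone time of the walk. As in \cite{GS,MP}, time reversal and the
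Markov property give, for $0<s<1$,
\[
  \frac1{1-\EE[s^Te^{\iu z\cdot X_T}]}
  =\EE\sum_{n<\tau}s^ne^{\iu z\cdot X_n}
  =\frac{1-\EE[s^\tau e^{\iu z\cdot X_\tau}]}{1-s\FF\mu(z)} .
\]
Letting $s\uparrow1$, we see that the defective law of $X_T$ satisfies \eqref{e:rw} with the
same $\beta$. By \ref{f:zero}, it equals $\gamma$.
\end{proof}

\end{document}
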